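\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\usepackage{geometry,enumitem}

\numberwithin{equation}{section}
\setlist[enumerate]{label={\upshape(\roman*)}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\al}{\alpha}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\title{Short proofs of the limit theorems for external branch lengths\\
of dustless $\Lambda$-coalescents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Diehl and Kersting proved five limit theorems on the typical and the longest
external branches of $\Lambda$-coalescents without dust. We give short proofs
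of all five, under the original hypotheses. Four of them follow from a single
estimate: if mergers that at least halve the number of blocks are excluded up
to time $t$, then the joint tail of $k$ external lengths equals an explicit
product, up to a factor $e^{O(t)}$ that is uniform in the sample size. The
estimate holds for every $\Lambda$ and comes from one Taylor expansion and
Gronwall's inequality. Since its error is relative, it covers typical and
extreme branches alike. The fifth theorem, on the longest branches of the
Bolthausen--Sznitman coalescent, is read off from a closed formula for the
joint law of the external lengths.

\bigskip
\noindent\emph{AMS 2020 subject classification:} 60J90 (primary), 60F05,
60G70, 60J27\\
\noindent\emph{Keywords:} $\Lambda$-coalescent, external branch, rate of
decrease, regular variation, Bolthausen--Sznitman coalescent, Poisson process,
Cox process
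\end{abstract}

\section{Introduction and main results}

The $\Lambda$-coalescents of Pitman \cite{Pit99} and Sagitov \cite{Sag99}
describe genealogies in which several ancestral lines may merge at once. The
external branches of such a genealogy carry the mutations that are seen in only
one sampled individual, and for this reason their lengths have received much
attention. Results for general coalescents without dust were obtained by Diehl
and Kersting \cite{DK19b}. The purpose of this paper is to reach their main
results, Theorems \ref{dustless} to \ref{bs} below, by a much shorter route. We
keep their numbering.

\medskip

Let $\Lambda$ be a measure on $[0,1]$ with total mass
$0<|\Lambda|<\infty$, and let $(\Pi_n(t),\,t\ge0)$ be the restriction of the
$\Lambda$-coalescent to $\{1,\ldots,n\}$. This Markov chain starts from the
partition into singletons. While it has $b$ blocks, each group of $j$ blocks
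merges at rate
\[
\lambda_{b,j}:=\int_{[0,1]}p^{j-2}(1-p)^{b-j}\,\Lambda(dp),\qquad 2\le j\le b.
\]
We write $N_n(t)$ for the number of blocks of $\Pi_n(t)$, and
\[
T_i^n:=\inf\{t\ge0:\ \{i\}\notin\Pi_n(t)\},\qquad 1\le i\le n,
\]
for the external branch lengths. They are exchangeable, so $T^n:=T_1^n$ has the
law of the length of a randomly chosen external branch. The \emph{rate of
decrease} is
\[
\mu(x):=\int_{[0,1]}\big(xp-1+(1-p)^x\big)\frac{\Lambda(dp)}{p^2},
\qquad x\ge1,
\]
where the integrand is $x(x-1)/2$ at $p=0$. At an integer $b\ge2$ it equals
$\sum_{j=2}^b(j-1)\binom bj\lambda_{b,j}$. We put
\[
\kappa(x):=\frac{\mu(x)}x.
\]
The coalescent is \emph{dustless} if $\int_{[0,1]}p^{-1}\Lambda(dp)=\infty$.
This is equivalent to $\kappa(n)\to\infty$, see \eqref{dust} below.

\medskip

The first three theorems are about typical branches. They give the order of
magnitude, the asymptotic independence, and the possible limit laws.

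\begin{theorem}\label{dustless}
If the coalescent is dustless, then for every $t\ge0$, as $n\to\infty$,
\[
e^{-2t}+o(1)\ \le\ \PP\big(\kappa(n)T^n>t\big)\ \le\ \frac1{1+t}+o(1).
\]
\end{theorem}

\begin{theorem}\label{indep}
The coalescent is dustless if and only if
\[
\PP(T_1^n\le t_1^n,\ldots,T_k^n\le t_k^n)-\prod_{i=1}^k\PP(T_i^n\le t_i^n)
\ \longrightarrow\ 0
\]
as $n\to\infty$, for every $k\in\N$ and all choices of
$t_1^n,\ldots,t_k^n\ge0$.
\end{theorem}

That dust destroys the independence was first shown by M\"ohle \cite{Moe10}.

\begin{theorem}\label{iff}
For a dustless coalescent the following are equivalent:
\begin{enumerate}
\item for some numbers $\gamma_n$, the variables $\gamma_nT^n$ have a limit law
other than the Dirac measure $\delta_0$;
\item $\mu$ is regularly varying at infinity.
\end{enumerate}
In this case the exponent $\al$ of $\mu$ lies in $[1,2]$, and for $t\ge0$,
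\begin{equation}\label{limit}
\lim_{n\to\infty}\PP\big(\kappa(n)T^n>t\big)=
\begin{cases}
(1+(\al-1)t)^{-\al/(\al-1)} & \text{if } 1<\al\le2,\\
e^{-t} & \text{if } \al=1.
\end{cases}
\end{equation}
\end{theorem}

Before \cite{DK19b}, the limit \eqref{limit} was known for Kingman's coalescent
\cite{BF05,CNKR07}, for the Bolthausen--Sznitman coalescent and related ones
\cite{FM09,Y14}, and for a class that includes the Beta$(2-\al,\al)$-coalescents
with $1<\al<2$ \cite{DFSY13}. The last two theorems have an immediate
consequence.

\begin{cor}\label{cor}
If the coalescent is dustless and $\mu$ is regularly varying, then for each $k$
the vector $\kappa(n)(T_1^n,\ldots,T_k^n)$ converges in distribution to a
vector of independent variables with the tail \eqref{limit}.
\end{cor}

The other two theorems are about the longest branches. Define $s_n>1$ by
$\mu(s_n)=\mu(n)/n$, so that $\kappa(s_n)=\mu(n)/(ns_n)$.

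\begin{theorem}\label{regvar}
Let $\mu$ be regularly varying with exponent $\al\in(1,2]$. Then the point
process on $(0,\infty)$ with points $\kappa(s_n)T_i^n$, $1\le i\le n$,
converges in distribution to the Poisson process with intensity
\[
\phi(dx)=\al\,\big((\al-1)x\big)^{-1-\al/(\al-1)}\,dx.
\]
\end{theorem}

The Kingman case is due to Janson and Kersting \cite{JK11}. For the
Bolthausen--Sznitman coalescent, in which $\Lambda$ is the uniform
distribution, the lengths have to be centered. For large $n$, let
\[
\theta_n:=\log\log n-\log\log\log n+\frac{\log\log\log n}{\log\log n}.
\]

\begin{theorem}\label{bs}
In the Bolthausen--Sznitman coalescent, the point process on $\R$ with points
$(T_i^n-\theta_n)\log\log n$, $1\le i\le n$, converges in distribution to the
Cox process directed by $Ze^{-x}dx$, where $Z$ is standard exponential.
\end{theorem}

In both theorems we also obtain, as in \cite{DK19b}, the joint convergence of
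the $\ell$ largest points for every fixed $\ell$.

\bigskip

Let us compare the proofs. To our knowledge, those of \cite{DK19b} have been
the only ones available in this generality; the method is surveyed in
\cite{KW20}. It conditions on the path of $N_n$ and applies the laws of large
numbers of \cite{DK19a} to hitting times and to harmonic sums along the jump
chain. For the longest branches, each branch is cut at an intermediate time,
the number of branches surviving the cut is controlled, and two limits are
taken in succession.

None of these steps is needed here. We take from \cite[Theorem 4.1]{DK19b} only
the form of the function $F(t,n)$ that should approximate $\PP(T^n>t)$. This
function solves a transport equation, and so products of such functions almost
solve the backward equation of the coalescent with tagged singletons.
Gronwall's inequality then gives the joint tails with a \emph{relative} error
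(Theorem \ref{key}). Theorems \ref{dustless} and \ref{indep} follow at once.
Theorem \ref{regvar} follows by the method of moments, because the estimate
remains sharp for probabilities of order $n^{-k}$. Both directions of Theorem
\ref{iff} come from one compactness argument: each subsequential limit law of
$\kappa(n)T^n$ has mean one and determines the corresponding scaling limit of
$\mu$. For Theorem \ref{bs}, an exact formula (Proposition \ref{exact}) takes
the place of the estimate.

Several ingredients have precedents. Berestycki, Berestycki and Limic
\cite{BBL10} compare $N_n$ with the solution of a differential equation, after
discarding large jumps and bounding second moments. The chain with tagged
singletons underlies the moment recursion of Dhersin and M\"ohle \cite{DM13}.
The cases $k=1,2$ of Proposition \ref{exact} appear as integrands in the moment
formulae of Kersting, Siri-J\'egousse and Wences \cite[Theorem 3.1]{KSW19}, and
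its proof extends a calculation of M\"ohle \cite[Lemmas 3.1 and 3.2]{Moe15}.

We use no result of \cite{DK19a} or \cite{DK19b}. Apart from textbook tools,
the only input is the Chinese restaurant description of the
Bolthausen--Sznitman coalescent at a fixed time, which enters in the last
section alone.

\medskip

Section \ref{sec:mu} collects elementary facts about $\mu$ and $F$, and Section
\ref{sec:key} contains the basic estimate. Typical branches are treated in
Sections \ref{sec:12} and \ref{sec:3}. After a standard moment criterion in
Section \ref{sec:mom}, the longest branches are treated in Sections \ref{sec:5}
and \ref{sec:6}.

\section{Properties of the rate of decrease and of its flow}\label{sec:mu}

The process $N_n$ jumps from $b$ to $b-d$ at rate
$q_b(d):=\binom b{d+1}\lambda_{b,d+1}$, where $1\le d\le b-1$. The first two
factorial moments of the binomial distribution give, for $b\ge2$,
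\begin{equation}\label{sums}
\begin{gathered}
\sum_d d\,q_b(d)=\mu(b),\qquad
\sum_d\frac{d+1}b\,q_b(d)=\mu(b)-\mu(b-1),\\
\sum_d\frac{d^2}{b^2}\,q_b(d)\le\sum_d\frac{d(d+1)}{b(b-1)}\,q_b(d)=|\Lambda|.
\end{gathered}
\end{equation}
The second sum is the rate at which a given block takes part in a merger. By
monotone convergence, as $b\to\infty$,
\begin{equation}\label{dust}
\mu(b)-\mu(b-1)=\int_{[0,1]}\frac{1-(1-p)^{b-1}}p\,\Lambda(dp)
\ \uparrow\ \int_{[0,1]}\frac{\Lambda(dp)}p .
\end{equation}
Hence $\kappa(n)\to\infty$ exactly in the dustless case.

\begin{lem}\label{lem:mu}
We have $\mu(1)=0$, $\mu'>0$ and $0\le\mu''\le|\Lambda|$. For $1<x\le y$,
\begin{gather}
\frac1{x-1}\le\frac{\mu'(x)}{\mu(x)}\le\frac2{x-1},\qquad
\mu(x)\mu''(x)\le\mu'(x)^2,\label{deriv}\\
\Big(\frac{x-1}{y-1}\Big)^2\le\frac{\mu(x)}{\mu(y)}\le\frac{x-1}{y-1}.
\label{ratio}
\end{gather}
\end{lem}

\begin{proof}
Differentiation under the integral gives
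\[
\mu'(1)=\int\frac{p+(1-p)\log(1-p)}{p^2}\,\Lambda(dp)>0,\qquad
\mu''(x)=\int\frac{(1-p)^x\log^2(1-p)}{p^2}\,\Lambda(dp),
\]
with the integrands extended continuously to $p\in[0,1]$. The second integrand
is non-increasing in $x$ and lies in $[0,1]$; the upper bound is the inequality
$v\le\sinh v$ for $1-p=e^{-2v}$. Thus $0\le\mu''\le|\Lambda|$, and $\mu'$ is
positive, non-decreasing and concave. It follows that
\[
\tfrac12(x-1)\mu'(x)\le\int_1^x\mu'(z)\,dz=\mu(x)\le(x-1)\mu'(x),
\qquad (x-1)\mu''(x)\le\mu'(x).
\]
This gives \eqref{deriv}. Integrating its first part from $x$ to $y$ gives
\eqref{ratio}.
\end{proof}

By \eqref{ratio}, $1/\mu$ is not integrable near $1$. For $t\ge0$ and $x>1$ we
can therefore define $r(t,x)\in(1,x]$ and $F(t,x)\in(0,1]$ by
\[
\int_{r(t,x)}^x\frac{dz}{\mu(z)}=t,\qquad
F(t,x):=\frac{\mu(r(t,x))}{\mu(x)}.
\]
Note that $F(0,x)=1$ and that $F$ decreases in $t$.

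\begin{lem}\label{lem:F}
For $t\ge0$ and $x>1$,
\begin{gather}
\partial_t\log F+\mu(x)\,\partial_x\log F+\mu'(x)=0,\label{transport}\\
|\partial_x\log F|\le\frac2{x-1},\qquad
|\partial_x^2\log F|\le\frac8{(x-1)^2},\label{smooth}\\
\exp\Big(-\frac{2t\mu(x)}{x-1}\Big)\le F(t,x)\le\frac1{1+t\kappa(x)}.
\label{Fbounds}
\end{gather}
\end{lem}

\begin{proof}
Write $r=r(t,x)$. From $\partial_tr=-\mu(r)$ and $\partial_xr=\mu(r)/\mu(x)$ we
get
\[
\partial_t\log F=-\mu'(r),\qquad
\partial_x\log F=\frac{\mu'(r)-\mu'(x)}{\mu(x)}.
\]
This proves \eqref{transport} and, by \eqref{deriv} and $0<\mu'(r)\le\mu'(x)$,
the first bound in \eqref{smooth}. Next,
\[
\partial_x^2\log F=
\frac{\mu(r)\mu''(r)-\mu(x)\mu''(x)+\mu'(x)\big(\mu'(x)-\mu'(r)\big)}
{\mu(x)^2}.
\]
By \eqref{deriv}, each of the three products in the numerator lies in
$[0,\mu'(x)^2]$, and the second bound follows. Finally, \eqref{Fbounds} is
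obtained by integrating the inequalities
\[
\partial_t\log F\ge-\mu'(x)\ge-\frac{2\mu(x)}{x-1},\qquad
\partial_t\frac1F=\mu(x)\frac{\mu'(r)}{\mu(r)}\ge\frac{\mu(x)}{r-1}
\ge\kappa(x).\qedhere
\]
\end{proof}

\section{The joint tail of several external branches}\label{sec:key}

Call a jump of $N_n$ from $b$ to $b-d$ \emph{large} if $d\ge b/2$, and for
$n\ge2$ let $\sigma_n$ be the time of the first large jump. Every jump to the
state $1$ is large, so $N_n\ge2$ before $\sigma_n$. By the last relation in
\eqref{sums}, large jumps occur at rate at most $4|\Lambda|$ in every state.
Hence
\begin{equation}\label{sigma}
\PP(\sigma_n\le t)\le4|\Lambda|t.
\end{equation}

\begin{theorem}\label{key}
For each $k\in\N$ there is a constant $C_k$ such that, for all $\Lambda$, all
$n\ge\max(k,2)$ and all $t_1,\ldots,t_k\in[0,t]$,
\[
e^{-C_k|\Lambda|t}\ \le\
\frac{\PP(T_1^n>t_1,\ldots,T_k^n>t_k,\ \sigma_n>t)}{F(t_1,n)\cdots F(t_k,n)}
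\ \le\ e^{C_k|\Lambda|t}.
\]
\end{theorem}

\begin{proof}
In this proof the constants in $O(\cdot)$ depend only on $k$. For $0\le s\le t$
let
\begin{gather*}
A_s:=\{\sigma_n>s,\ T_i^n>s\wedge t_i\text{ for all }i\le k\},\qquad
u(s,x):=\prod_{i=1}^kF\big((t_i-s)^+,x\big),\\
h(s):=\E\big[u(s,N_n(s));\,A_s\big].
\end{gather*}
The ratio in the theorem is $h(t)/h(0)$. The function $h$ is continuous, since
almost surely no merger occurs at a given time. By Gronwall's inequality, it is
enough to show that $|h'(s)|\le C_k|\Lambda|h(s)$ for
$s\in(0,t)\setminus\{t_1,\ldots,t_k\}$.

Fix such an $s$, and let $j$ be the number of indices $i$ with $t_i>s$. On
$A_s$, these $j$ leaves are singletons at time $s$. A merger preserves the event
if and only if it is not large and avoids these $j$ blocks. Let $\pi_{b,d}$ be
the probability that $d+1$ blocks, chosen uniformly out of $b$, avoid $j$ given
ones. The forward equation of the finite Markov chain gives
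$h'(s)=\E[D(N_n(s))\,u(s,N_n(s));\,A_s]$, where for $b\ge\max(j,2)$,
\[
D(b):=\partial_s\log u(s,b)+\sum_dq_b(d)
\Big(\1_{\{d<b/2\}}\,\pi_{b,d}\,\frac{u(s,b-d)}{u(s,b)}-1\Big),
\]
the product in the bracket being read as $0$ if $d\ge b/2$. We have to show
that $D(b)=O(|\Lambda|)$.

By the Bonferroni inequalities,
\[
0\le\pi_{b,d}-1+j\,\frac{d+1}b\le\binom j2\frac{d(d+1)}{b(b-1)}
=O\Big(\frac{d^2}{b^2}\Big).
\]
Put $w:=\partial_x\log u(s,b)$, which is $O(1/b)$ by \eqref{smooth}. If
$d<b/2$, then $x-1\ge(b-1)/2\ge b/4$ for $x\in[b-d,b]$. Thus \eqref{smooth} and
Taylor's formula for $\log u$ yield
\[
\frac{u(s,b-d)}{u(s,b)}=\exp\Big(-dw+O\Big(\frac{d^2}{b^2}\Big)\Big)
=1-dw+O\Big(\frac{d^2}{b^2}\Big).
\]
Multiplying the two expansions, we find for $d<b/2$ that
\[
\1_{\{d<b/2\}}\,\pi_{b,d}\,\frac{u(s,b-d)}{u(s,b)}-1
=-dw-j\,\frac{d+1}b+O\Big(\frac{d^2}{b^2}\Big).
\]
This also holds for $d\ge b/2$, because then all terms are $O(1)$ and
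$d^2/b^2\ge1/4$. We sum against $q_b(d)$ and use \eqref{sums}:
\[
D(b)=\partial_s\log u(s,b)-\mu(b)w-j\big(\mu(b)-\mu(b-1)\big)+O(|\Lambda|).
\]
Equation \eqref{transport}, applied to the $j$ factors of $u$ with $t_i>s$,
shows that $\partial_s\log u(s,b)=\mu(b)w+j\mu'(b)$. Since
$0\le\mu''\le|\Lambda|$, we are left with
\[
D(b)=j\big(\mu'(b)-\mu(b)+\mu(b-1)\big)+O(|\Lambda|)=O(|\Lambda|).\qedhere
\]
\end{proof}

For typical branches an absolute error is sufficient. The case $k=1$ of the
next statement is the approximation of \cite[Theorem 4.1]{DK19b}, here with a
rate of convergence.

\begin{cor}\label{uniform}
For a fixed dustless coalescent and fixed $k\in\N$, as $n\to\infty$,
\[
\sup_{t_1,\ldots,t_k\ge0}
\Big|\PP(T_1^n>t_1,\ldots,T_k^n>t_k)-\prod_{i=1}^kF(t_i,n)\Big|
=O\big(\kappa(n)^{-1/2}\big).
\]
\end{cor}

\begin{proof}
Let $\delta:=\kappa(n)^{-1/2}$, which tends to $0$. If all $t_i\le\delta$, the
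difference is $O(\delta)$ by Theorem \ref{key} and \eqref{sigma}, both with
$t=\delta$. If some $t_i>\delta$, then the product is at most
$F(\delta,n)\le\delta$ by \eqref{Fbounds}, and the probability is at most
$\PP(T^n>\delta)$, which is $F(\delta,n)+O(\delta)$ by the first case.
\end{proof}

\section{Proofs of Theorems \ref{dustless} and \ref{indep}}\label{sec:12}

\begin{proof}[Proof of Theorem \ref{dustless}]
By Corollary \ref{uniform}, $\PP(\kappa(n)T^n>t)=F(t/\kappa(n),n)+o(1)$. By
\eqref{Fbounds}, $F(t/\kappa(n),n)$ lies between $e^{-2tn/(n-1)}$ and
$1/(1+t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{indep}]
In the dustless case, Corollary \ref{uniform} and exchangeability give
\[
\PP(T_i^n>t_i^n\text{ for all }i\in B)=\prod_{i\in B}\PP(T_i^n>t_i^n)+o(1)
\]
for each $B\subset\{1,\ldots,k\}$. The claim follows by inclusion--exclusion.

Now suppose that $c:=\int p^{-1}\Lambda(dp)<\infty$. By \eqref{dust}, a given
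block merges at rate at most $c$, so $\PP(T_i^n\le t)\le ct$. The leaves $1$
and $2$ are in the same block at time $t$ with probability
$1-e^{-|\Lambda|t}$. Hence, for all $n\ge2$,
\[
\PP(T_1^n\le t,\,T_2^n\le t)-\PP(T_1^n\le t)\,\PP(T_2^n\le t)
\ge1-e^{-|\Lambda|t}-c^2t^2,
\]
which is positive for small $t>0$. So independence fails for $k=2$, and it
fails for every larger $k$ on letting $t_3^n,\ldots,t_k^n\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{iff}}\label{sec:3}

Consider the increasing functions
\[
f_n(y):=\frac{\mu(1+(n-1)y)}{\mu(n)},\qquad 0\le y\le1.
\]
Lemma \ref{lem:mu} shows that $y^2\le f_n(y)\le y$ and $0\le f_n'\le2$. By the
Arzel\`a--Ascoli theorem, $(f_n)$ is relatively compact in $C[0,1]$. We also
note that, by \eqref{ratio},
\begin{equation}\label{equiv}
\mu(x')\sim\mu(x)\quad\text{whenever}\quad x'\sim x\to\infty.
\end{equation}

(a) Suppose that $f_n\to f$ along a subsequence. Since $y^2\le f(y)\le y$, the
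function
\[
\tau_f(y):=\int_y^1\frac{dz}{f(z)}
\]
is a decreasing bijection from $(0,1]$ onto $[0,\infty)$. The formula
\[
\PP\big(X_f>\tau_f(y)\big)=f(y),\qquad 0<y\le1,
\]
defines a random variable $X_f$ with a continuous law on $(0,\infty)$. We claim
that $\kappa(n)T^n\to X_f$ in distribution along the subsequence. Indeed, for
$0<y\le1$ the times $v_n:=\int_{1+(n-1)y}^ndx/\mu(x)$ satisfy
\[
\kappa(n)v_n=\frac{n-1}n\int_y^1\frac{dz}{f_n(z)}\to\tau_f(y),\qquad
\PP(T^n>v_n)=f_n(y)+o(1)\to f(y),
\]
where we used Corollary \ref{uniform} and $F(v_n,n)=f_n(y)$. The claim follows
because tails are monotone and the limiting tail is continuous.

The substitution $s=\tau_f(z)$ gives
\begin{equation}\label{inverse}
\int_{\tau_f(y)}^\infty\PP(X_f>s)\,ds=\int_0^yf(z)\,\frac{dz}{f(z)}=y.
\end{equation}
For $y=1$ this says that $\E X_f=1$. Moreover, \eqref{inverse} shows that the
law of $X_f$ determines the inverse function of $\tau_f$, and hence
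$f=-1/\tau_f'$.

\medskip

(b) Let $\mu$ be regularly varying with exponent $\al$. By \eqref{equiv}, the
whole sequence $f_n$ converges to $f(y)=y^\al$, and $y^2\le f(y)\le y$ forces
$1\le\al\le2$. Here $\tau_f(y)=(y^{1-\al}-1)/(\al-1)$ if $\al>1$, and
$\tau_f(y)=-\log y$ if $\al=1$. Thus (a) gives \eqref{limit}, and in particular
statement (i).

\medskip

(c) Conversely, let $\gamma_nT^n\to Y$ in distribution, where $\PP(Y=0)<1$.
Taking absolute values, we may assume that $\gamma_n\ge0$. Let $f$ be any limit
point of $(f_n)$. Choose a subsequence along which $f_n\to f$ and
$\gamma_n/\kappa(n)\to c\in[0,\infty]$. By (a) and $0<X_f<\infty$, the value
$c=0$ would give $Y=0$, and $c=\infty$ would contradict tightness. Hence
$0<c<\infty$, and $Y$ has the law of $cX_f$. Taking means gives $c=\E Y$, so
$X_f$ has the law of $Y/\E Y$. By (a), this determines $f$.

Thus $(f_n)$ has only one limit point $f$ and converges to it. By
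\eqref{equiv}, $\mu(xy)/\mu(x)\to f(y)$ as $x\to\infty$, for every $y\in(0,1]$.
Consequently $f(yz)=f(y)f(z)$, so the positive continuous function $f$ on
$(0,1]$ is a power, and $\mu$ is regularly varying. \qed

\section{A moment criterion for the longest branches}\label{sec:mom}

We use the classical method of factorial moments in the following form.

\begin{lem}\label{moments}
Let $I$ be $(0,\infty)$ or $\R$, and let $\eta$ be an atomless measure on $I$
with $\eta((x,\infty))<\infty$ for $x\in I$. Let $Z$ be either the constant $1$
or a standard exponential variable. Suppose that the real random variables
$\xi_1^n,\ldots,\xi_n^n$ are exchangeable for each $n$, and that
\begin{equation}\label{criterion}
n^k\,\PP(\xi_1^n>x_1,\ldots,\xi_k^n>x_k)\ \longrightarrow\
\E[Z^k]\prod_{i=1}^k\eta((x_i,\infty))
\end{equation}
for all $k\in\N$ and $x_1,\ldots,x_k\in I$. Then the point process $\Xi_n$ of
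the $\xi_i^n$ in $I$ converges in distribution to the Cox process $\Xi$
directed by $Z\eta$. The numbers of points in finitely many half-lines
$(x,\infty)$, $x\in I$, also converge jointly.
\end{lem}

\begin{proof}
Consider intervals $(x,y]$ and $(x,\infty)$ with $x,y\in I$. By taking
differences, \eqref{criterion} extends from half-lines to all such intervals.
Let $B_1,\ldots,B_l$ be disjoint intervals of this kind, let
$k=k_1+\cdots+k_l$, and write $(m)_k$ for the falling factorial. By
exchangeability, $\E\prod_j(\Xi_n(B_j))_{k_j}$ is $(n)_k$ times the probability
that the first $k_1$ variables lie in $B_1$, the next $k_2$ in $B_2$, and so
on. Therefore
\[
\E\prod_{j=1}^l\big(\Xi_n(B_j)\big)_{k_j}\ \longrightarrow\
\E[Z^k]\prod_{j=1}^l\eta(B_j)^{k_j}=\E\prod_{j=1}^l\big(\Xi(B_j)\big)_{k_j}.
\]
The vector $(\Xi(B_j))_j$ has a finite moment generating function near the
origin, so it is determined by its moments. Hence $(\Xi_n(B_j))_j$ converges to
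it in distribution, which gives the last claim. A continuous function $g$ with
compact support in $I$ is a uniform limit of step functions on a fixed interval
$(x,y]$, and $\Xi_n((x,y])$ is tight. Thus $\int g\,d\Xi_n\to\int g\,d\Xi$ in
distribution, which is the first claim.
\end{proof}

The $j$-th largest point exceeds $x$ if and only if $(x,\infty)$ contains at
least $j$ points. When $\eta(I)=\infty$, as in both applications below, the
lemma therefore also gives the joint convergence of the $\ell$ largest points.

\section{Proof of Theorem \ref{regvar}}\label{sec:5}

Since $\al>1$, we have $\kappa(x)\to\infty$. Hence $s_n\to\infty$ and
$\kappa(s_n)\to\infty$, while $\kappa(s_n)/\kappa(n)=1/s_n\to0$. By Karamata's
theorem on integrals of regularly varying functions
\cite[Theorem 1.5.11]{BGT87},
\[
J(z):=\int_z^\infty\frac{dy}{\mu(y)}\sim\frac1{(\al-1)\kappa(z)}
\qquad\text{as }z\to\infty.
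\]
Fix $x>0$ and let $r_n:=r(x/\kappa(s_n),n)$. Then
\[
J(r_n)=\frac x{\kappa(s_n)}+J(n)\sim\frac x{\kappa(s_n)}\sim(\al-1)x\,J(s_n).
\]
As $J$ is decreasing and regularly varying with exponent $1-\al$, it follows
that $r_n/s_n\to((\al-1)x)^{-1/(\al-1)}$. By the definition of $s_n$,
\begin{equation}\label{nF}
n\,F\Big(\frac x{\kappa(s_n)},n\Big)=\frac{\mu(r_n)}{\mu(s_n)}
\ \longrightarrow\ \big((\al-1)x\big)^{-\al/(\al-1)}=\phi((x,\infty)).
\end{equation}

Now put $\delta_n:=\kappa(s_n)^{-1/2}$ and
$\xi_i^n:=\kappa(s_n)T_i^n\,\1_{\{\sigma_n>\delta_n\}}$. These variables are
exchangeable, because $\sigma_n$ does not depend on the labels. For fixed
$x_1,\ldots,x_k>0$ and large $n$, Theorem \ref{key} applies with
$t_i=x_i/\kappa(s_n)$ and $t=\delta_n\to0$. Together with \eqref{nF} it gives
\[
n^k\,\PP(\xi_1^n>x_1,\ldots,\xi_k^n>x_k)
=e^{O(\delta_n)}\prod_{i=1}^kn\,F\Big(\frac{x_i}{\kappa(s_n)},n\Big)
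\ \longrightarrow\ \prod_{i=1}^k\phi((x_i,\infty)).
\]
This is \eqref{criterion} with $Z=1$ and $\eta=\phi$. By \eqref{sigma}, with
probability tending to one we have $\xi_i^n=\kappa(s_n)T_i^n$ for all $i$. The
theorem follows from Lemma \ref{moments}. \qed

\section{Proof of Theorem \ref{bs}}\label{sec:6}

Let $\Lambda$ be the uniform distribution. At a fixed time $t>0$, the
coalescent is the Chinese restaurant partition with parameters $(e^{-t},0)$,
see \cite{BS98,Pit99}. We need only the rule for opening a new block: for
$m\ge1$,
\begin{equation}\label{crp}
\PP\big(\{m+1\}\in\Pi_{m+1}(t)\ \big|\ \Pi_m(t)\big)=\frac{e^{-t}N_m(t)}m .
\end{equation}
In the random recursive tree construction of Goldschmidt and Martin
\cite{GM05}, this is the probability that the vertex $m+1$ attaches to the
least element of a block and that its edge has not been cut by time $t$; see
also \cite[Section 2]{KSW19}.

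For $s>0$ and integers $n\ge1$ and $0\le k\le n$, let
\[
H_k(n,s):=\frac{\Gamma(n-k+s)}{\Gamma(n)\,\Gamma(s)}.
\]

\begin{prop}\label{exact}
Let $1\le k\le n$ and $0\le t_1\le\cdots\le t_k$, and put
$S_j:=e^{-t_j}+\cdots+e^{-t_k}$. Then, with the convention $T_1^1=\infty$,
\[
\PP(T_1^n>t_1,\ldots,T_k^n>t_k)=H_k(n,S_1)\,S_2\cdots S_k.
\]
\end{prop}

\begin{proof}
We first show that for $s,t>0$ and $a:=e^{-t}$,
\begin{equation}\label{onetime}
\E\big[H_k(N_n(t),s);\ T_1^n,\ldots,T_k^n>t\big]=a^{k-1}H_k(n,as).
\end{equation}
If $n=k$, the event has probability $a^{k-1}$ by \eqref{crp}, and $H_k(k,s)$
does not depend on $s$, so \eqref{onetime} holds. Now let $m:=n-k\ge1$ and
$K:=N_m(t)$. By exchangeability, we may replace the leaves $1,\ldots,k$ by
$m+1,\ldots,n$. These are all singletons if and only if each of them opens a
new block. In that case $N_n(t)=K+k$, and by \eqref{crp} the conditional
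probability of this event given $\Pi_m(t)$ is
\[
\prod_{i=0}^{k-1}\frac{a(K+i)}{m+i}
=a^k\,\frac{\Gamma(K+k)\,\Gamma(m)}{\Gamma(K)\,\Gamma(n)}.
\]
So the left side of \eqref{onetime} equals
$a^k\,\E[H_0(K,s)]\,\Gamma(m)/\Gamma(n)$. From
$H_0(b+1,s)=(1+s/b)H_0(b,s)$ and \eqref{crp} we get
\[
\E\big[H_0(N_{i+1}(t),s)\big]=\Big(1+\frac{as}i\Big)\,
\E\big[H_0(N_i(t),s)\big].
\]
As $H_0(1,s)=s$, this yields $\E[H_0(K,s)]=a^{-1}H_0(m,as)$, which is the
formula of \cite[Lemma 3.1]{Moe15}. Now \eqref{onetime} follows.

We prove the proposition by induction on $k$, for all $n\ge k$ at once. Suppose
first that $t_1=0$. For $k=1$ both sides equal $1$. For $k\ge2$ the condition
on $T_1^n$ can be dropped, and the claim is the induction hypothesis, because
$S_1=1+S_2$ and
\[
H_k(n,1+S_2)\,S_2=H_{k-1}(n,S_2).
\]
If $t_1>0$, put $a:=e^{-t_1}$. Subtracting $t_1$ from all the times replaces
$S_j$ by $S_j/a$. By the Markov property at time $t_1$ and the case just
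treated, the probability in question is
\[
\E\big[H_k(N_n(t_1),S_1/a);\ T_1^n,\ldots,T_k^n>t_1\big]\,
\frac{S_2\cdots S_k}{a^{k-1}}.
\]
By \eqref{onetime}, this equals $H_k(n,S_1)\,S_2\cdots S_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bs}]
Let $L:=\log\log n$ and $\xi_i^n:=L\,(T_i^n-\theta_n)$. We verify
\eqref{criterion}, where by exchangeability we may assume that
$x_1\le\cdots\le x_k$. Apply Proposition \ref{exact} with
$t_i=\theta_n+x_i/L$, which is positive for large $n$. The numbers
$a_i:=e^{-t_i}$ satisfy
\[
a_i\log n=L\exp\Big(-\frac{\log L+x_i}L\Big)=L-\log L-x_i+o(1).
\]
Consequently,
\[
n^{a_i}\sim e^{-x_i}\,\frac{\log n}L,\qquad
S_j\sim(k-j+1)\,\frac L{\log n}.
\]
In particular $S_1\to0$, so that $1/\Gamma(S_1)\sim S_1$, and Stirling's
formula gives $\Gamma(n-k+S_1)/\Gamma(n)\sim n^{S_1-k}$. Hence
\[
n^k\,\PP(\xi_1^n>x_1,\ldots,\xi_k^n>x_k)\sim
n^{a_1+\cdots+a_k}\,S_1\cdots S_k\ \longrightarrow\ k!\prod_{i=1}^ke^{-x_i}.
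\]
A standard exponential variable $Z$ has $\E[Z^k]=k!$. Lemma \ref{moments} with
$\eta(dx)=e^{-x}dx$ completes the proof.
\end{proof}

\end{document}
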